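\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\def\dbar{\bar\partial}
\def\ddbar{\partial\dbar}
\def\dphi{\partial^{\phi}}
\def\B{{\mathcal B}}
\def\X{{\mathcal X}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\Lie{\operatorname{Lie}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Curvature of higher direct images]{Symplectic pairings and\\ curvature of higher direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a Hermitian line bundle on the total space of a fibration $p:X\to Y$ with $n$-dimensional fibers. We give a short proof of the formula of Berndtsson--P\u aun--Wang and Naumann for the curvature of $R^qp_\star(\Omega^{n-q}_{X/Y}\otimes L)$. It uses an indefinite pairing which depends only on the symplectic structure of the fibers, and a shift of the Kodaira Laplacian which commutes with the full Chern connection. Negative, positive and flat $L$ are treated at once. We also reprove the theorem that the metric on the Kodaira--Spencer kernels extends across the singular fibers with semi-negative curvature. The estimate needed for this is reduced to Stokes' theorem on a smooth fiber.
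\end{abstract}

\maketitle

\section{Introduction}

Consider a holomorphic surjection $p:X\to Y$ between connected compact K\"ahler manifolds, with general fiber of dimension $n$. Write $\Sigma$ for its set of critical values, $\Delta$ for the divisorial part of $\Sigma$, and $W$ for the reduced divisor $p^{-1}(\Delta)$. Both divisors are supposed to have simple normal crossings. Let $\Omega^k_{X/Y}\langle W\rangle$ be the $k$-th exterior power of the sheaf $\Omega^1_X\langle W\rangle/p^\star\Omega^1_Y\langle\Delta\rangle$ of relative logarithmic forms.

We are also given a Hermitian line bundle $(L,h_L)$ on $X$, with local weights $\phi$, Chern connection $D=\dphi+\dbar$ and curvature $\Theta_L=\ddbar\phi$. The metric may be singular, but it is smooth over a non-empty Zariski open subset of $Y$.

Berndtsson, P\u aun and Wang \cite{BPW} computed the curvature of the sheaves
\[
\E^q:=R^qp_\star\big(\Omega^{n-q}_{X/Y}\langle W\rangle\otimes L\big).
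\]
From their formula they deduced a negativity theorem for the kernel $\K^q$ of the Kodaira--Spencer map $\E^q\to\E^{q+1}\otimes\Omega^1_Y\langle\Delta\rangle$, first generically and then across the singular fibers. The aim of this note is to prove these results more simply. The discussion has two parts.

\medskip

\noindent (A) \emph{The smooth part of the fibration.}
Choose a non-empty Zariski open set $\B\subset Y\setminus\Sigma$ over which $h_L$ is smooth, the numbers $h^{n-q,q}(X_t,L)$ are constant, and $\K^q$ is a subbundle of $\E^q$. Put $\X=p^{-1}(\B)$. By Grauert's theorem \cite{BS}, $\E^q|_\B$ is a vector bundle $\cH^{n-q,q}$ with fibers $H^{n-q,q}(X_t,L)$.

Let $\Omega$ be a closed real $(1,1)$-form on $\X$ whose restriction $\omega$ to each fiber is positive. We assume that for some real number $\lambda$
\begin{equation}\label{hyp}
S\rfloor(i\Theta_L+\lambda\Omega)=0\quad\text{for every vector $S$ tangent to a fiber.}
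\end{equation}
This covers the three situations of \cite{BPW}.
\begin{itemize}
\item If $L$ is negative on the fibers, take $\Omega=-i\Theta_L$ and $\lambda=1$.
\item If $L$ is positive on the fibers, take $\Omega=i\Theta_L$ and $\lambda=-1$.
\item If $i\Theta_L\le0$ and $L$ is flat on the fibers, take any K\"ahler form $\Omega$ and $\lambda=0$. Then \eqref{hyp} holds because a null vector of a semi-definite form lies in its kernel.
\end{itemize}

We identify a cohomology class with its harmonic representative, and give $\cH^{n-q,q}$ the $L^2$-metric defined by $\omega$ and $h_L$. Its curvature is denoted by $\Theta$. On a fiber, $\Box$ is the $\dbar$-Laplacian, $g_h$ is the harmonic part of a form $g$, and $g_\perp=g-g_h$.

A $(1,0)$-vector $\tau$ at $t\in\B$ has a unique $(1,0)$-lift $V$ along $X_t$ such that $V\rfloor\Omega$ vanishes on the fiber. This is its \emph{horizontal lift}, and $\kappa=\dbar V|_{X_t}$ represents the Kodaira--Spencer class of $\tau$. We write $\kappa\cup{}$ for contraction with the vector part of $\kappa$, followed by multiplication with the form part.

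\begin{thm}[\cite{BPW}, Theorems 6.1, 6.2 and 7.5]\label{curvature}
Assume \eqref{hyp}. Let $u\in\cH^{n-q,q}_t$, and put $\eta=\kappa\cup u$ and $\xi=\bar\kappa\cup u$. Then
\begin{equation}\label{formula}
\begin{split}
\langle\Theta_{\tau\bar\tau}u,u\rangle={}&\langle\Theta_L(V,\bar V)u,u\rangle+\|\eta_h\|^2-\|\xi_h\|^2\\
&-\lambda\langle(\Box-\lambda)^{-1}\eta_\perp,\eta_\perp\rangle
-\lambda\langle(\Box+\lambda)^{-1}\xi_\perp,\xi_\perp\rangle .
\end{split}
\end{equation}
Only positive eigenvalues of $\Box-\lambda$ occur in $\eta_\perp$, and only positive eigenvalues of $\Box+\lambda$ occur in $\xi_\perp$. In particular the last two inner products are well defined and non-negative.
\end{thm}

The proof is local on the base, and applies to any proper submersion $\X\to\B$ with $h^{n-q,q}(X_t,L)$ constant. The exact form in which \cite{BPW} states the formula is recovered in Remark \ref{literal}. The first consequence is the following.

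\begin{thm}[\cite{BPW}, Theorem 1.1]\label{kernel}
Suppose that $i\Theta_L\le0$ on $\X$ and that $L$ is negative on the fibers, and let $\Omega=-i\Theta_L$. Then $\K^q|_\B$ is Griffiths semi-negative.
\end{thm}

For trivial $L$, formula \eqref{formula} is due to Griffiths \cite{Gr}. For K\"ahler--Einstein fibers it goes back to Siu \cite{Siu}, Schumacher \cite{Sch} and To--Yeung \cite{TY}, and for $q=0$ to Berndtsson \cite{Be}. Naumann \cite{Na} obtained the cases $\lambda=\pm1$ independently of \cite{BPW}. Formulas for general twisting bundles were given by Wang \cite{W1} and by Choi--Schumacher \cite{CS}.

Our proof rests on two observations. The first is that the $L^2$-product, with the sign changed in every other bidegree, is a pairing $Q$ which does not involve the complex structure. Hence the space $Z$ of $n$-forms which are $D$-closed and $Q$-orthogonal to the range of $D$ is preserved by horizontal transport. Its elements of pure bidegree are exactly the harmonic forms. Thus the derivative of a harmonic form stays in $Z$, and this is the only equation for it that we need.

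The second observation is that $\Box$, shifted by $\lambda$ times the holomorphic degree, commutes with $D$. Both resolvents in \eqref{formula} are the inverse of this one operator, and the required identity takes one line on each of its eigenspaces.

Several steps of the earlier proofs then become unnecessary:
\begin{itemize}
\item the computation of $[V,\bar V]$, and of the $\dbar$ and $\dbar^*$ of the Lie derivatives, in \cite{Sch,Na,CS};
\item the Lefschetz decomposition and the dual representatives in \cite{W1};
\item the vertical representatives, the primitivity statements, the Hodge--Riemann relations, the continuation of the resolvent in a parameter, and the separate treatment of flat bundles in \cite{BPW}.
\end{itemize}

We do keep part of the earlier work. Differentiating twice along horizontal lifts, which leads to \eqref{gauss} below, is the method of Siu and Schumacher, used also in \cite{W1,Na,CS}; see \cite{WW} for the Lie derivative viewed as a connection. Proposition \ref{balance} is a version of \cite[Propositions 2.4 and 2.5]{BPW}, which have antecedents in \cite{Be,Sch}, so our contribution there is the proof. For untwisted forms, $Q$ is the pairing of Brylinski's symplectic Hodge theory \cite{Br} (see also \cite{W2}), and $Z$ consists of his symplectically harmonic forms. Middle-degree forms with values in a prequantum bundle are studied for other purposes in \cite{We}.

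\medskip

\noindent (B) \emph{The singular fibers.}
Fix K\"ahler forms $\omega_X$ and $\omega_Y$. We consider two hypotheses.

\smallskip
\noindent $(\cH_1)$ $i\Theta_L\le0$ on $X$, and $\Theta_L|_{X_t}=0$ for $t\in\B$. In this case we take $\Omega=\omega_X$.

\smallskip
\noindent $(\cH_2)$ $i\Theta_L\le0$ on $X$, and there is $\varepsilon_0>0$ such that $i\Theta_L|_{X_t}\le-\varepsilon_0\omega_X|_{X_t}$ for all $t\in\B$. In this case we take $\Omega=-i\Theta_L$.

\smallskip
\noindent After shrinking $\B$, they follow from the hypotheses with the same names in \cite{BPW}.

Let $\K^q_f$ be $\K^q$ modulo torsion. As in \cite{PT}, a singular Hermitian metric on a torsion-free sheaf is a singular metric on its locally free locus. It is \emph{semi-negatively curved} if $\log\|u\|^2$ is plurisubharmonic (psh) for all local holomorphic sections $u$.

\begin{thm}[\cite{BPW}, Theorem 1.3]\label{extension}
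Assume $(\cH_1)$ or $(\cH_2)$.
\begin{enumerate}
\item[(i)] The $L^2$-metric of $\K^q|_\B$ extends to a semi-negatively curved singular Hermitian metric on $\K^q_f$.
\item[(ii)] If $i\Theta_L\le-\varepsilon p^\star\omega_Y$ over an open set $U\subset Y$, then $i\ddbar\log\|u\|^2\ge\varepsilon\omega_Y$ on $U$ for all non-zero local sections $u$ of $\K^q_f$.
\end{enumerate}
\end{thm}

The difficulty is to bound $\|u\|$ near $\Delta$ without an upper bound for $\omega$. In \cite[Section 9.2]{BPW} the map is put in a monomial normal form, and $h_L$ is perturbed so that its curvature has Poincar\'e singularities. One then checks that the perturbed metric is still semi-negative, and passes to the limit in the harmonic norms.

We leave $h_L$ unchanged and compare $\|u\|^2$ with an intersection number on the fiber, in the spirit of the Chern--Levine--Nirenberg inequality \cite{CLN}. This gives
\[
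\|u\|^2_t\le C\big|\log|s_\Delta(t)|\big|^{n-q}
\]
for every local section of $\E^q$, where $s_\Delta$ defines $\Delta$. Such growth is too slow to be the singularity of a function with psh logarithm. For direct images of canonical bundles logarithmic growth is classical, and finer asymptotics are known \cite{Yo}.

\medskip

No result of \cite{BPW} is used below, and we do not revisit its applications to hyperbolicity and Viehweg--Zuo sheaves. Section 2 takes place on a single fiber, and Section 3 lets the fiber move. Theorems \ref{curvature} and \ref{kernel} are proved in Section 4, and Theorem \ref{extension} in Section 5.

\section{Preliminaries}

In this section $(M,\omega)$ is a compact K\"ahler manifold of dimension $n$, and $L$ is a Hermitian line bundle with $i\Theta_L=-\lambda\omega$. Forms are smooth and $L$-valued. Let $\Box'$ be the Laplacian of $\dphi$. We use one of the K\"ahler identities and the Bochner--Kodaira--Nakano formula \cite[Chapter VII, \S1]{De}:
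\begin{equation}\label{BKN}
\dphi\dbar^*+\dbar^*\dphi=0,\qquad \Box=\Box'-\lambda(a+b-n)\quad\text{in bidegree }(a,b).
\end{equation}
Fix an integer $q$ and define an indefinite Hermitian form by
\[
Q(u,v)=\sum_{a,b}(-1)^{b-q}\langle u^{a,b},v^{a,b}\rangle .
\]

\begin{lma}\label{symplectic}
The form $Q$ is determined by $\omega$ and $h_L$, without reference to the complex structure of $M$.
\end{lma}

\begin{proof}
The expression $n\,i\alpha\wedge\bar\beta\wedge\omega^{n-1}/\omega^n$ is a Hermitian form on complex covectors $\alpha,\beta$. Extend it to the exterior algebra by Gram determinants. At a point where $\omega=i\sum dz_k\wedge d\bar z_k$, the monomials $dz_I\wedge d\bar z_J$ are orthogonal for it, with square $(-1)^{|J|}$. Multiplying by $h_L$ and integrating against $\omega^n/n!$ therefore gives $(-1)^qQ$.
\end{proof}

\begin{df}
$Z$ is the space of $n$-forms $w$ such that $Dw=0$ and $Q(w,Dv)=0$ for all $v$.
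\end{df}

Changing $q$ only affects the sign of $Q$, so $Z$ does not depend on $q$.

\begin{lma}\label{pure}
An $n$-form of pure bidegree lies in $Z$ if and only if it is harmonic. Every $w\in Z$ satisfies $Q(\Box w,w)=0$.
\end{lma}

\begin{proof}
If $w$ has pure bidegree, then $w\in Z$ means that $w$ is annihilated by $\dphi$, $\dbar$ and their adjoints. This says that $\Box'w=\Box w=0$, and $\Box'=\Box$ on $n$-forms.

By \eqref{BKN} we have $\Box=D\dbar^*+\dbar^*D$. So for any $w\in Z$, the form $\Box w=D\dbar^*w$ is $Q$-orthogonal to $w$.
\end{proof}

\begin{prop}\label{balance}
Let $e=\pm1$, and let $f+g\in Z$, where $f$ has bidegree $(n-q,q)$ and $g$ has bidegree $(n-q+e,q-e)$. Then only positive eigenvalues of $\Box+e\lambda$ occur in $g_\perp$, and
\[
\|g_\perp\|^2-\|f_\perp\|^2=e\lambda\langle(\Box+e\lambda)^{-1}g_\perp,g_\perp\rangle .
\]
\end{prop}

\begin{proof}
Harmonic $n$-forms lie in $Z$, so we may assume that $f_h=g_h=0$. By \eqref{BKN} we can define an operator $P$, in each bidegree $(a,b)$, by either of the expressions
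\[
P=\Box+\lambda(a-n+q)=\Box'-\lambda(b-q).
\]
The first one commutes with $\dbar$ and the second with $\dphi$. Hence $P$ commutes with $D$.

The operator $P$ is elliptic and self-adjoint. It thus commutes with $D^*$ too, and so the orthogonal projections on its eigenspaces commute with $D$. These projections preserve bidegrees, which makes them symmetric for $Q$. It follows that they preserve $Z$.

Let $w_\sigma=f_\sigma+g_\sigma\in Z$ be the component of $f+g$ with eigenvalue $\sigma$. Note that $P=\Box$ on $f$ and $P=\Box+e\lambda$ on $g$. If $\sigma\le0$, then $f_\sigma=0$. In that case $g_\sigma$ is harmonic by Lemma \ref{pure}, so it vanishes as well. If $\sigma>0$, the same lemma gives
\[
\sigma\big(\|f_\sigma\|^2-\|g_\sigma\|^2\big)=Q(Pw_\sigma,w_\sigma)
=Q(\Box w_\sigma+e\lambda g_\sigma,w_\sigma)=-e\lambda\|g_\sigma\|^2 .
\]
Divide by $-\sigma$ and sum over $\sigma$.
\end{proof}

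\section{The horizontal lift}

We return to $p:\X\to\B$ and assume \eqref{hyp}. Section 2 then applies to every fiber. Let $t_j$ be local coordinates on $\B$, let $\tau$ be a $(1,0)$-field with constant coefficients, and let $V$ be its horizontal lift. The form $V\rfloor\Omega$ vanishes on fibers, and by \eqref{hyp} so does $V\rfloor\Theta_L$. The same holds for $\bar V$.

For a complex vector field $S$ on $\X$, put $\cL_Su=D(S\rfloor u)+S\rfloor Du$. In a local frame of $L$ we have $D=d+A$ and $\Theta_L=dA$, and Cartan's formula gives $\cL_S=\Lie_S+A(S)$. Therefore
\begin{equation}\label{cartan}
[\cL_S,D]=(S\rfloor\Theta_L)\wedge{},\qquad
[\cL_S,\cL_{S'}]=\cL_{[S,S']}+\Theta_L(S,S').
\end{equation}

By a \emph{relative form} we mean a smooth family of $L$-valued forms on the fibers. Equivalently, it is a form on $\X$ taken modulo the $dt_j$ and $d\bar t_j$. These differentials are annihilated by $\Lie_V$ and $\Lie_{\bar V}$, so $\cL_V$ and $\cL_{\bar V}$ act on relative forms. By \eqref{cartan}, this action commutes with the fiberwise operator $D$.

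\begin{lma}\label{transport}
Relative forms $u,v$ satisfy
\begin{equation}\label{leibniz}
\tau\,Q(u,v)=Q(\cL_Vu,v)+Q(u,\cL_{\bar V}v),
\end{equation}
and likewise for $\bar\tau$, with $V$ and $\bar V$ exchanged. If $u$ lies in $Z$ on every fiber, then so do $\cL_Vu$ and $\cL_{\bar V}u$, and
\begin{equation}\label{commutator}
Q([\cL_V,\cL_{\bar V}]u,u)=Q(\Theta_L(V,\bar V)u,u).
\end{equation}
\end{lma}

\begin{proof}
Let $S$ be the real or the imaginary part of $V$. Its flow maps fibers to fibers. It preserves their symplectic forms, because $\Lie_S\Omega=d(S\rfloor\Omega)$ vanishes on fibers. Lifted to $L$ by parallel transport, it also preserves $h_L$, and hence $Q$ by Lemma \ref{symplectic}. The derivative of the pull-back by this flow is $\cL_S$. This proves \eqref{leibniz}.

Now let $u$ lie in $Z$ on every fiber. Then $D\cL_Vu=\cL_VDu=0$ on fibers, and
\[
Q(\cL_Vu,Dv)=\tau\,Q(u,Dv)-Q(u,D\cL_{\bar V}v)=0
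\]
for every relative form $v$. Thus $\cL_Vu\in Z$, and in the same way $\cL_{\bar V}u\in Z$.

Finally, $[V,\bar V]$ is tangent to the fibers since $[\tau,\bar\tau]=0$. So on each fiber $\cL_{[V,\bar V]}u=D([V,\bar V]\rfloor u)$, which is $Q$-orthogonal to $u$. Together with \eqref{cartan} this gives \eqref{commutator}.
\end{proof}

\subsection{Sections of $\cH^{n-q,q}$ and the Kodaira--Spencer tensor}

Let $u$ be a relative form of bidegree $(n-q,q)$, represented by a form $\tilde u$ of the same bidegree on $\X$. Splitting $D$ into its two parts, we get on fibers
\begin{equation}\label{types}
\cL_Vu=\mu+\eta,\qquad\cL_{\bar V}u=\nu+\xi,
\end{equation}
where
\begin{align*}
\mu&=\dphi(V\rfloor\tilde u)+V\rfloor\dphi\tilde u, &
\eta&=\dbar(V\rfloor\tilde u)+V\rfloor\dbar\tilde u=\kappa\cup u,\\
\nu&=\dbar(\bar V\rfloor\tilde u)+\bar V\rfloor\dbar\tilde u, &
\xi&=\dphi(\bar V\rfloor\tilde u)+\bar V\rfloor\dphi\tilde u=\bar\kappa\cup u.
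\end{align*}
The two equalities on the right are the Leibniz rule, since $\dbar$ anticommutes with contraction by $\partial/\partial z_k$, and $\dphi$ with contraction by $\partial/\partial\bar z_k$. The forms $\mu$ and $\nu$ have bidegree $(n-q,q)$. The bidegree of $\eta$ is $(n-q-1,q+1)$, and that of $\xi$ is $(n-q+1,q-1)$.

Since $h^{n-q,q}(X_t,L)$ is constant, the harmonic projection and the Green operator $G$ in bidegree $(n-q,q)$ take smooth families to smooth families. This is a theorem of Kodaira and Spencer \cite{KS}. In particular, a smooth section of $\cH^{n-q,q}$ is a relative form.

\begin{lma}\label{holomorphic}
If $u$ is a holomorphic section of $\cH^{n-q,q}$, then $\nu_h=0$.
\end{lma}

\begin{proof}
Locally over $\B$, the section is the class of a $\dbar$-closed $(0,q)$-form with values in $\Omega^{n-q}_{\X/\B}\otimes L$. Lift it to an $L$-valued $(n-q,q)$-form $\tilde u$ on the total space. Then $\dbar\tilde u$ lies in the ideal generated by the $dt_j$.

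Subtract from $\tilde u$ the $\dbar$ of an $(n-q,q-1)$-form which represents the relative form $\dbar^*G\tilde u$. This leaves $\dbar\tilde u$ unchanged and makes $\tilde u$ equal to the harmonic form $u$ on each fiber (compare \cite[Lemma 2]{Sch}). Now $\bar V\rfloor\dbar\tilde u$ vanishes on fibers, so $\nu=\dbar(\bar V\rfloor\tilde u)$ is exact there.
\end{proof}

\section{The curvature formula}

\begin{proof}[Proof of Theorem \ref{curvature}]
Extend $u$ to a local holomorphic section. By Lemma \ref{holomorphic}, $Q(u,\cL_{\bar V}v)=0$ for every holomorphic section $v$. Hence \eqref{leibniz} reads
\begin{equation}\label{first}
\tau\langle u,v\rangle=Q(\cL_Vu,v)=\langle\mu_h,v\rangle .
\end{equation}
So $\mu_h$ is the Chern derivative of $u$ in the direction $\tau$, and
$\langle\Theta_{\tau\bar\tau}u,u\rangle=\|\mu_h\|^2-\bar\tau\tau\|u\|^2$.

Apply $\bar\tau$ to \eqref{first} with $v=u$, and apply $\tau$ to the identity $Q(\cL_{\bar V}u,u)=0$. This gives
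\begin{align*}
\bar\tau\tau\|u\|^2&=Q(\cL_{\bar V}\cL_Vu,u)+\|\mu\|^2-\|\eta\|^2,\\
0&=Q(\cL_V\cL_{\bar V}u,u)+\|\nu\|^2-\|\xi\|^2.
\end{align*}
We subtract, and use \eqref{commutator} and $\nu_h=0$. The result is
\begin{equation}\label{gauss}
\begin{split}
\langle\Theta_{\tau\bar\tau}u,u\rangle={}&\langle\Theta_L(V,\bar V)u,u\rangle+\|\eta_h\|^2-\|\xi_h\|^2\\
&+\big(\|\eta_\perp\|^2-\|\mu_\perp\|^2\big)-\big(\|\xi_\perp\|^2-\|\nu_\perp\|^2\big).
\end{split}
\end{equation}
By Lemmas \ref{pure} and \ref{transport}, both $\mu+\eta$ and $\nu+\xi$ lie in $Z$. Apply Proposition \ref{balance} to the first with $e=-1$ and to the second with $e=1$. This turns \eqref{gauss} into \eqref{formula} and proves the assertion on the eigenvalues.
\end{proof}

\begin{remark}\label{literal}
Let $\lambda=1$. Proposition \ref{balance} also applies to $f=\eta$ and $g=\mu$, with $e=1$ and with $q+1$ in place of $q$. It shows that the first bracket in \eqref{gauss} equals $-\langle(\Box+1)^{-1}\mu_\perp,\mu_\perp\rangle$. Let the index $j$ refer to $\tau=\partial/\partial t_j$, and let $c_{jk}=-\Theta_L(V_j,\bar V_k)$ be the geodesic curvature. Polarizing in $\tau$, we obtain
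\[
\begin{split}
\langle\Theta_{j\bar k}u,u\rangle={}&-\langle(\Box+1)^{-1}(\mu_j)_\perp,(\mu_k)_\perp\rangle-\langle(\Box+1)^{-1}\xi_k,\xi_j\rangle\\
&+\langle(\eta_j)_h,(\eta_k)_h\rangle-\langle c_{jk}u,u\rangle .
\end{split}
\]
This holds for all smooth sections $u$. Indeed $\cL_V(\chi u)=\chi\cL_Vu+(\tau\chi)u$ for functions $\chi$ on $\B$, so $\mu_\perp$ depends only on the value of $u$ at $t$.

This is Theorem 6.1 as written in \cite{BPW}. There $\mu_j,\eta_j,\nu_j,\xi_j$ are the coefficients of $dt_j$ and $d\bar t_j$ in $D\hat u$, for a representative with $V_j\rfloor\hat u=\bar V_j\rfloor\hat u=0$. Taking $\tilde u=\hat u$ in \eqref{types} shows that they agree with ours. For $\lambda=-1$, exchanging $\nu$ and $\xi$ in the same way gives their Theorem 6.2. For $\lambda=0$, formula \eqref{formula} is their Theorem 7.5, with no restriction to primitive classes.
\end{remark}

\begin{cor}\label{psh}
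Let $\lambda\ge0$ and $\varepsilon\ge0$, and suppose that $i\Theta_L\le-\varepsilon p^\star\omega_Y$ over an open subset of $\B$. On that set, every non-zero local holomorphic section $u$ of $\K^q$ satisfies $i\ddbar\log\|u\|^2\ge\varepsilon\omega_Y$.
\end{cor}

\begin{proof}
The class of $\eta=\kappa\cup u$ vanishes for every $\tau$, so $\eta_h=0$. By Theorem \ref{curvature}, we then have $\langle\Theta_{\tau\bar\tau}u,u\rangle\le\langle\Theta_L(V,\bar V)u,u\rangle$. Away from the zeros of $u$, the claim follows from the inequality
\[
\tau\bar\tau\log\|u\|^2\ge-\langle\Theta_{\tau\bar\tau}u,u\rangle/\|u\|^2,
\]
which is valid in any Hermitian holomorphic bundle. At the zeros the function tends to $-\infty$, so the claim extends across them.
\end{proof}

Griffiths semi-negativity is equivalent to the plurisubharmonicity of $\log\|u\|^2$ for all local holomorphic sections. Hence the case $\lambda=1$, $\varepsilon=0$ proves Theorem \ref{kernel}.

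\section{Extension of the metric}

\subsection{Notation and statement of the estimate}

We assume $(\cH_1)$ or $(\cH_2)$. In both cases $-\phi$ is psh, so $h_L=e^{-\phi}$ is locally bounded from above. In both cases we also have $\omega\ge\varepsilon_0\omega_X$ on the fibers over $\B$, with $\varepsilon_0=1$ under $(\cH_1)$.

Let $s_j$ be the canonical sections defining the components of $W$, and let $s_\Delta$ be the one defining $\Delta$. Choose smooth metrics on their line bundles such that
\[
\ell_j:=-\log|s_j|^2\ge0\quad\text{on }X,\qquad \ell:=-\log|s_\Delta|^2\ge1\quad\text{on }Y.
\]
The letter $C$ denotes various constants independent of $t\in\B$.

\begin{prop}\label{growth}
Let $u$ be a section of $\E^q$ near a point $y\in Y$. Then $\|u\|_t^2\le C\,\ell(t)^{n-q}$ for all $t\in\B$ close to $y$.
\end{prop}

\subsection{Proof of Proposition \ref{growth}}

We first construct a K\"ahler form on $X_t$ which controls logarithmic poles. The quotient $p^\star s_\Delta/s_j$ is holomorphic on $X$, hence bounded, so $0\le\ell_j\le C\ell(t)$ on $X_t$. Outside $W$, the form $i\ddbar\ell_j$ is the curvature of a smooth metric on $X$. Therefore, on $X_t$,
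\[
\tfrac12\, i\ddbar\ell_j^2=i\partial\ell_j\wedge\dbar\ell_j+\ell_j\,i\ddbar\ell_j
\ge i\partial\ell_j\wedge\dbar\ell_j-C\ell(t)\,\omega_X .
\]
So there is a constant $C_0$ such that, on every $X_t$,
\begin{equation}\label{beta}
\beta_t:=C_0\,\ell(t)\,\omega_X+\tfrac12\,i\ddbar\sum_j\ell_j^2\ \ge\ \omega_X+\sum_j i\partial\ell_j\wedge\dbar\ell_j .
\end{equation}
If a coordinate $z_k$ defines the component $\{s_j=0\}$, then $dz_k/z_k+\partial\ell_j$ is smooth. By \eqref{beta}, a local section of $\Omega^{n-q}_X\langle W\rangle$ restricted to $X_t$ thus has bounded $\beta_t$-norm on compact sets, uniformly in $t$.

Next we choose a representative of $u$, in the same way as \cite{BPW}. Over a neighborhood of $y$, the section is given by a \v Cech cocycle on a locally finite Stein cover. By Cartan's Theorem B, its components lift to sections $u_{k_0\dots k_q}$ of $\Omega^{n-q}_X\langle W\rangle\otimes L$. Let $(\rho_k)$ be a partition of unity subordinate to the cover, and put
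\[
\tilde u=\sum\rho_{k_q}\,\dbar\rho_{k_0}\wedge\dots\wedge\dbar\rho_{k_{q-1}}\wedge u_{k_0\dots k_q}.
\]
For $t\in\B$, the restriction of $\tilde u$ to $X_t$ is, up to sign, the Dolbeault representative of the restricted cocycle.

The preimage of a small compact neighborhood of $y$ is covered by finitely many relatively compact charts. In each of them $\tilde u$ is a finite sum of terms $\alpha\wedge\gamma$, where $\alpha$ is a section of $\Omega^{n-q}_X\langle W\rangle$ and $\gamma$ is a smooth $L$-valued $(0,q)$-form. On $X_t$ we have $|\alpha|_{\beta_t}\le C$. We also have $|\gamma|_{\omega,h_L}\le C$, because $\omega\ge\varepsilon_0\omega_X$ and $h_L$ is bounded from above.

At a point of $X_t$, write $\omega=i\sum dz_k\wedge d\bar z_k$ and $\beta_t=i\sum b_k\,dz_k\wedge d\bar z_k$, and put $b_I=\prod_{k\in I}b_k$. The coefficients of $\alpha$ satisfy $|\alpha_I|^2\le b_I|\alpha|^2_{\beta_t}$. Consequently
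\[
|\alpha|^2_\omega\,\omega^n\le C\sum_{|I|=n-q}b_I\,\omega^n=C\binom nq\beta_t^{n-q}\wedge\omega^q .
\]
The harmonic representative has the smallest norm in its class, so
\[
\|u\|_t^2\le\int_{X_t}|\tilde u|^2_{\omega,h_L}\frac{\omega^n}{n!}
\le C\int_{X_t}\beta_t^{n-q}\wedge\omega^q
=C\big(C_0\ell(t)\big)^{n-q}\int_{X_t}\omega_X^{n-q}\wedge\Omega^q .
\]
The equality is Stokes' theorem on $X_t$. The last integral does not depend on $t$, since its integrand is closed on $\X$ and $\B$ is connected. \qed

\subsection{Proof of Theorem \ref{extension}}

The argument is local on $Y$. It uses only that $\K^q$ is a coherent subsheaf of $\E^q$ which equals the Kodaira--Spencer kernel on $\B$. So it does not matter how $\K^q$ is defined in codimension two.

Let $u$ be a section of $\K^q$ on a small coordinate ball $U_y$ around a point $y$, and put $\psi=\log\|u\|^2$. By Corollary \ref{psh}, $\psi$ is psh on $U_y\cap\B$. By Proposition \ref{growth}, $\psi\le C+n\log\ell$ there.

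Let $F$ be a local equation of $\Delta$ with $|F|\le1$, and let $\delta>0$. Since $\ell=-\log|F|^2+O(1)$, the function $\psi+\delta\log|F|$ is bounded from above. A psh function which is bounded from above extends across a proper analytic subset \cite[Chapter I, \S5]{De}, so this one extends to $U_y$. The mean value inequality on balls of a fixed radius $r$ now gives, for $t\in\B$ near $y$,
\[
\psi(t)+\delta\log|F(t)|\le\frac1{\operatorname{vol}B(t,r)}\int_{B(t,r)}(C+n\log\ell).
\]
As $\log\ell$ is locally integrable, the right hand side is bounded independently of $t$ and $\delta$. Letting $\delta\to0$, we see that $\psi$ is bounded from above near $y$. Hence it has a psh extension.

Torsion sections of $\K^q$ vanish on $\B$, so the metric descends to $\K^q_f$. In a local frame of $\K^q_f$, its matrix is locally bounded by what we have just shown. At a point outside $\B$, define the matrix as the limit of its mean values over shrinking balls. The limit exists by polarization, because the psh function $e^\psi$ is everywhere the limit of its mean values. For the same reason, and since the matrix is bounded, the resulting norm of any holomorphic section satisfies $\log\|u\|^2=\psi$ at every point. This proves (i).

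For (ii), let $\chi$ be a local potential of $\omega_Y$. By Corollary \ref{psh}, $\psi-\varepsilon\chi$ is psh on $U\cap\B$. It is locally bounded from above on $U$, so it is psh on $U$. \qed

\begin{thebibliography}{BPW}

\bibitem[BS]{BS} C. B\u anic\u a, O. St\u an\u a\c sil\u a, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[Be]{Be} B. Berndtsson, \emph{Strict and non strict positivity of direct image bundles}, Math. Z. 269 (2011), 1201--1218.

\bibitem[BPW]{BPW} B. Berndtsson, M. P\u aun, X. Wang, \emph{Algebraic fiber spaces and curvature of higher direct images}, J. Inst. Math. Jussieu 21 (2022), 973--1028; arXiv:1704.02279.

\bibitem[Br]{Br} J.-L. Brylinski, \emph{A differential complex for Poisson manifolds}, J. Differential Geom. 28 (1988), 93--114.

\bibitem[CLN]{CLN} S.-S. Chern, H. Levine, L. Nirenberg, \emph{Intrinsic norms on a complex manifold}, in: Global Analysis, Univ. Tokyo Press, 1969, 119--139.

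\bibitem[CS]{CS} Y.-J. Choi, G. Schumacher, \emph{Curvature of higher direct images of sheaves of twisted holomorphic forms}, arXiv:2407.04298.

\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[Gr]{Gr} P. Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES 38 (1970), 125--180.

\bibitem[KS]{KS} K. Kodaira, D. C. Spencer, \emph{On deformations of complex analytic structures, III}, Ann. of Math. 71 (1960), 43--76.

\bibitem[Na]{Na} P. Naumann, \emph{Curvature of higher direct images}, Ann. Fac. Sci. Toulouse Math. 30 (2021), 171--201.

\bibitem[PT]{PT} M. P\u aun, S. Takayama, \emph{Positivity of twisted relative pluricanonical bundles and their direct images}, J. Algebraic Geom. 27 (2018), 211--272.

\bibitem[Sch]{Sch} G. Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. 190 (2012), 1--56.

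\bibitem[Siu]{Siu} Y.-T. Siu, \emph{Curvature of the Weil--Petersson metric in the moduli space of compact K\"ahler--Einstein manifolds of negative first Chern class}, in: Contributions to several complex variables, Vieweg, 1986, 261--298.

\bibitem[TY]{TY} W.-K. To, S.-K. Yeung, \emph{Finsler metrics and Kobayashi hyperbolicity of the moduli spaces of canonically polarized manifolds}, Ann. of Math. 181 (2015), 547--586.

\bibitem[WW]{WW} X. Wan, X. Wang, \emph{Curvature of the base manifold of a Monge--Amp\`ere fibration and its existence}, arXiv:1908.03955.

\bibitem[W1]{W1} X. Wang, \emph{Curvature of higher direct image sheaves and its application on negative-curvature criterion for the Weil--Petersson metric}, arXiv:1607.03265.

\bibitem[W2]{W2} X. Wang, \emph{Notes on variation of Lefschetz star operator and $T$-Hodge theory}, arXiv:1708.07332.

\bibitem[We]{We} J. Weitsman, \emph{The dual DG category to Weinstein's symplectic ``category'' and applications to geometric quantization}, arXiv:2608.09681.

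\bibitem[Yo]{Yo} K.-I. Yoshikawa, \emph{On the boundary behavior of the curvature of $L^2$-metrics}, arXiv:1007.2836.

\end{thebibliography}

\end{document}
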